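# FOR WHICH MODEL SELECTION PROCEDURES CAN ONE ESTIMATE THE CONDITIONAL DISTRIBUTION OF THE RESULTING ESTIMATOR?

Claude

*Autonomous unpublished manuscript*

Leeb and Pötscher proved that, after selection by sequential tests or by AIC-like rules, the conditional distribution of the least-squares estimator given the selected model admits no locally uniformly consistent estimator. They expected the same of most, and perhaps all, selection procedures. We treat arbitrary procedures, possibly randomized. For a scalar parameter of interest, and for vector parameters under a generic design, we characterize the procedures that escape the impossibility. We also determine the exact limit of the local minimax error probability as the error threshold $\delta$ tends to zero. In the leading cases of Leeb and Pötscher's main theorems, their lower bounds of $0.025$ (tests at the 5% level) and $0.079$ (AIC) are replaced by $1$. For consistent procedures and a scalar parameter, we obtain the minimax error probability up to $O(\delta^{3/2})$.

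## 1. Introduction and overview

When one data set is used both to choose a regression model and to fit it, the distribution of the fitted coefficients, given the choice, depends on the unknown parameters. Anyone who wants to use this distribution to judge the accuracy of the fit must estimate it first.

Leeb and Pötscher [6] showed that this cannot be done uniformly well, even on neighborhoods shrinking at rate $n^{-1/2}$. Their argument combines explicit formulae for the distribution with the general risk bounds of [7]. Parallel results exist for the unconditional distribution [8], for model averaging [11] and for penalized estimators [12]. The minimax lower bounds for arbitrary estimators that we know from this literature do not exceed $1/2$, and they concern procedures whose limiting form is known explicitly. Later work has mostly turned to conditional tests and confidence sets and to their cost; see [5], [4] and the review [9].

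Suppose, for illustration, that one regressor is dropped when its $t$-statistic is below $c$ in absolute value, and that this statistic is correlated with the unrestricted estimator of the parameter of interest. Consider estimating the conditional c.d.f. at a point $t$. Let $R_n^t(\rho,\delta)$ be the minimax probability of an error exceeding $\delta$, over a ball of radius $\rho/\sqrt n$ centered in the smaller model. Theorems 2.3 and 3.1 of [6] give, for some $\rho$,

$$\sup_{\delta>0}\liminf_{n\to\infty}R_n^t(\rho,\delta)\ge 1-\Phi(c). \tag{1}$$

For $c=1.96$, this leaves room for an estimator that reaches any prescribed accuracy with probability $0.975$ throughout the ball. Under the same assumptions we prove

$$\sup_{\rho>0}\,\sup_{\delta>0}\,\liminf_{n\to\infty}R_n^t(\rho,\delta)=1. \tag{2}$$

If the parameter of interest consists of coefficients not subject to selection, more is true: on every ball, the best worst-case probability of success is of exact order $\delta$. Guessing without looking at the data achieves the same order.

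Our main concern, however, is with procedures for which no formula is available. The introduction of [6] anticipates impossibility for "most (if not all)" procedures. We show that the answer is governed by a property of the individual models, which we call neutrality. A model is neutral if, asymptotically, fitting it reproduces the unrestricted estimator of the parameter of interest and the event of selecting it is independent of that estimator. The results are as follows.

* Selecting an asymptotically biased model with nonvanishing probability causes impossibility at every $t$, whatever the procedure. For a scalar parameter, the same holds for every nonneutral model (Theorem 2.1).
* As $\delta\downarrow0$, the limiting minimax error probability tends to the largest probability of selecting a nonneutral model. This holds for every procedure under the supremum norm, and at fixed $t$ under a support or invariance condition (Theorem 2.3).
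* For the procedures of [6] we obtain the exact constants at every $t$ (Theorem 3.1). For consistent procedures we obtain the exact coefficient of $\delta$ (Theorem 3.2).

Several ingredients are classical. It is well known that independence makes selection harmless; see [13] for a recent use. For unconditional distributions, Beran [1] linked bootstrap consistency, local equivariance and independence. What is needed here is the necessity of independence, conditionally on an arbitrary event and at a single value of $t$. We obtain it from Wiener's Tauberian theorem [14] and from averaging over a nearly flat prior. The averaging is related to the insensitivity of posterior distributions to selection [2]. Our risk bounds use the standard expression for the Bayes risk in testing several hypotheses; see, for example, [3].

Section 2 deals with arbitrary procedures and Section 3 with particular ones. Section 4 contains counterexamples that delimit the results, and Section 5 concludes. Proofs are in the appendices. Inequalities between vectors are coordinatewise. We write $\Phi$ and $\phi$ for the standard normal c.d.f. and density, and $\Phi_V$ and $\phi_V$ for those of $N(0,V)$.

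## 2. Results for arbitrary model selection procedures

Let

$$Y=X\theta+u,\qquad u\sim N(0,\sigma^2I_n),$$

where $X$ is a nonstochastic $n\times P$ matrix of rank $P<n$, and $Q_n=X'X/n$ converges to a positive definite matrix $Q$. For $r\subseteq\{1,\dots,P\}$, put $M_r=\{\theta:\theta_i=0\text{ for }i\notin r\}$ and let $\tilde\theta(r)$ be the least-squares estimator in $M_r$. The unrestricted estimators are $\hat\theta$ and $\hat\sigma^2$.

A selection procedure $\hat r$ is any measurable choice of $r$ based on $Y$ and, possibly, on independent randomization. It may depend on $n$ in any way. Given a $k\times P$ matrix $A$ of rank $k$, define

$$G_{n,\theta,\sigma}(t|r)=\mathbb P_{n,\theta,\sigma}\big(\sqrt nA(\tilde\theta(r)-\theta)\le t\mid \hat r=r\big),\qquad t\in\mathbf R^k,$$

with an arbitrary convention if the conditioning event is null.

From now on fix $\theta$ and $\sigma$, and set $\Sigma=\sigma^2Q^{-1}$. We write $\mathbb P_{n,\gamma}$ and $G_{n,\gamma}$ when the regression parameter is $\theta+\gamma/\sqrt n$. The local minimax error probability is

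$$R_n^t(\rho,\delta)=\inf_{\hat G_n}\ \sup_{\|\gamma\|<\rho}\mathbb P_{n,\gamma}\big(|\hat G_n-G_{n,\gamma}(t|\hat r)|>\delta\big). \tag{3}$$

The infimum is over all estimators based on $Y$, $\hat r$ and further randomization. We define $R_n^\infty(\rho,\delta)$ in the same way for c.d.f.-valued estimators, with the error measured in the supremum norm. Clearly $R_n^t\le R_n^\infty$.

Our only standing restriction on the procedure is

$$\mathbb P_{n,0}(\theta\in M_{\hat r})\to1. \tag{4}$$

Conservative and consistent procedures satisfy (4) at every $\theta$. At $\theta=0$, every procedure satisfies it.

### 2.1. Neutral models

We state the results assuming that the limits

$$\pi_r(\gamma)=\lim_{n\to\infty}\mathbb P_{n,\gamma}(\hat r=r),\qquad\gamma\in\mathbf R^P, \tag{5}$$

exist. Nothing is lost by this: by Lemma A.1, every subsequence has a further subsequence along which they exist, and the results apply along it.

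Call $r$ *active* if $\pi_r(0)>0$. For active $r$, Lemma A.1 shows that $\pi_r$ is positive everywhere and that $G_{n,\gamma}(t|r)$ converges to a c.d.f. $g_r(\gamma,t)$.

Call $r$ *biased* if $AQ^{-1}e_i\neq0$ for some $i\notin r$, where $e_i$ is the $i$th standard basis vector. This says that $A\tilde\theta(r)$ is asymptotically biased for some value of the regression parameter. Call $r$ *neutral* if it is unbiased and

$$\pi_r(\gamma+\Sigma A'h)=\pi_r(\gamma)\qquad\text{for all }\gamma\in\mathbf R^P,\ h\in\mathbf R^k. \tag{6}$$

Condition (6) expresses asymptotic independence of $\{\hat r=r\}$ and $A\hat\theta$; see Lemma A.2. Let $\mathcal H$ be the set of active models that are not neutral.

### 2.2. An impossibility result and its converse

**THEOREM 2.1.** *Let $r$ be active. Suppose that $r$ is biased, or that $k=1$ and $r$ is not neutral. Then for every $t\in\mathbf R^k$ there are positive finite constants $\rho_0,\delta_0,\varepsilon_0,C$ with the following properties.*

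(a) $\liminf_n R_n^t(\rho_0,\delta_0)\ge\varepsilon_0$.

(b) *If no row of $A$ vanishes on $M_r$, then for every $\delta>0$*

$$\liminf_{n\to\infty}\inf_{\hat G_n}\sup_{\|\gamma\|<\rho_0}\mathbb P_{n,\gamma}\big(|\hat G_n-G_{n,\gamma}(t|r)|>\delta\mid\hat r=r\big)\ge1-C\delta. \tag{7}$$

*The same bound holds without conditioning on $\hat r=r$.*

(c) *If $r$ is biased, the constants can be chosen to depend only on $t,Q,A,\sigma,r$ and a positive lower bound for $\pi_r(0)$.*

Part (b) should be compared with the bound $1/2$, obtained for particular procedures in Theorems 4.1, 4.2 and 4.5 of [6]. Part (c) shows that the difficulty cannot be made arbitrarily mild by designing the procedure cleverly, short of making biased models rare.

**COROLLARY 2.2.** *Suppose that $k=1$, or that no column of $AQ^{-1}$ is zero. Fix any $t$. Then $R_n^t(\rho,\delta)\to0$ for all $\rho,\delta>0$ if and only if every active model is neutral. If no column of $AQ^{-1}$ is zero, this happens if and only if the full model is selected with $\mathbb P_{n,0}$-probability tending to one.*

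For a generic design, then, the only procedures that escape are those that asymptotically never drop a regressor.

### 2.3. Exact performance limits

Put

$$\Lambda(\rho)=\sup_{\|\gamma\|<\rho}\sum_{r\in\mathcal H}\pi_r(\gamma).$$

One part of the next theorem uses the following invariance condition.

**(I)** For each $r\in\mathcal H$ there is a subspace $N\subseteq M_r$ with $AN=\mathbf R^k$ such that $\pi_r(\gamma+v)=\pi_r(\gamma)$ for all $\gamma$ and all $v\in N$.

Condition (I) holds if $A\theta$ consists of coefficients included in every candidate model and $\hat r$ is unchanged when a linear combination of the corresponding regressors is added to $Y$. Every rule based on the residuals of the candidate models has this invariance.

**THEOREM 2.3.** (a) *For all $\rho,\delta>0$ we have $\limsup_nR_n^\infty(\rho,\delta)\le\Lambda(\rho)$. This bound is achieved by the c.d.f. of $N(0,\hat\sigma^2AQ_n^{-1}A')$. Moreover,*

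$$\lim_{\delta\downarrow0}\liminf_{n\to\infty}R_n^\infty(\rho,\delta)=\Lambda(\rho)\qquad\text{for every }\rho>0. \tag{8}$$

(b) *Suppose that $g_r(0,\cdot)$ has an almost everywhere positive Lebesgue density for each $r\in\mathcal H$. Then, for all $t$ outside a Lebesgue null set,*

$$\lim_{\delta\downarrow0}\liminf_{n\to\infty}R_n^t(\rho,\delta)=\Lambda(\rho)\qquad\text{for every }\rho>0. \tag{9}$$

(c) *Suppose that* (I) *holds. Then* (9) *holds at every $t$ for which none of the functions $g_r(\cdot,t)$, $r\in\mathcal H$, is constant. This covers every $t$ if $k=1$, and almost every $t$ in general.*

(d) *Suppose that no active model is neutral, so that $\Lambda(\rho)=1$. Then for every $\rho>0$ there is a finite $C$ such that $\liminf_nR_n^\infty(\rho,\delta)\ge1-C\delta$ for all $\delta>0$. If* (I) *holds and $t$ is as in* (c)*, then for a finite $C$ and all $0<\delta\le1/2$,*

$$1-C\delta\le\liminf_{n\to\infty}R_n^t(\rho,\delta)\le\limsup_{n\to\infty}R_n^t(\rho,\delta)\le1-\delta. \tag{10}$$

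Thus, as $\delta\downarrow0$, no estimator has a better worst case than the normal approximation that ignores selection altogether.

**EXAMPLE 1 (All-subsets selection).** Let $A\theta=\theta_1$, keep the first regressor in every model, and select among all subsets of the others by AIC or BIC. Suppose that $(Q^{-1})_{1i}\ne0$ for all $i$ and that at least one of $\theta_2,\dots,\theta_P$ is zero. Then (I) holds and every proper submodel is biased.

Under BIC the full model is inactive. Under AIC its limiting selection probability is below one at $\gamma=0$. It tends to one along $\gamma=x\Sigma A'$ as $x\to\infty$, because every coordinate of $\gamma$ diverges. So the full model is not neutral. For both criteria, (10) therefore holds for every $t$ and every $\rho$. By contrast, Theorem 3.1 of [6] does not cover BIC and requires $\theta$ to have exactly one zero coordinate.

## 3. Sharp constants for particular model selection procedures

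### 3.1. "General-to-specific" procedures and AIC

We consider the two settings of the main theorems of [6].

*Setting 1* ([6], Theorem 2.3). The candidates are $M_p=M_{\{1,\dots,p\}}$ for $\mathcal O\le p\le P$. Let $T_p$ be the $t$-statistic for $\theta_p$ in $M_p$, computed with $\hat\sigma$, and let $0<c_p<\infty$. The procedure selects the largest $p>\mathcal O$ with $|T_p|\ge c_p$, and selects $\mathcal O$ if there is none. Let $q^*$ be the largest $q$ for which $A\tilde\theta(q)$ and $\tilde\theta_q(q)$ are asymptotically correlated. Assume $q^*>\mathcal O$ and $\theta\in M_{q^*-1}$. Put

$$c=c_{q^*},\qquad\Lambda^*=\prod_{q=q^*+1}^P(2\Phi(c_q)-1).$$

*Setting 2* ([6], Theorem 3.1). The vector $\theta$ has exactly one zero coordinate, say the $i$th, and $AQ^{-1}e_i\ne0$. With $\mathbb P_{n,0}$-probability tending to one, the procedure selects the full model if the full-model $t$-statistic for $\theta_i$ is at least $c$ in absolute value, and otherwise drops only regressor $i$. Here $0<c<\infty$, and AIC corresponds to $c=\sqrt2$. Put $\Lambda^*=1$.

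In both settings, [6] gives the lower bound $(1-\Phi(c))\Lambda^*$ for arbitrary estimators, and twice that for consistent estimators. The correct constant is $\Lambda^*$.

**THEOREM 3.1.** *In either setting, the following holds for every $t\in\mathbf R^k$.*

(a) *For all $\rho,\delta>0$ we have $\limsup_nR_n^t(\rho,\delta)\le\Lambda^*$. For every $\varepsilon>0$ there are finite $\rho_0$ and $C$ such that*

$$\liminf_{n\to\infty}R_n^t(\rho_0,\delta)\ge\Lambda^*-\varepsilon-C\delta\qquad\text{for all }\delta>0. \tag{11}$$

*In particular, $\sup_{\rho,\delta}\liminf_nR_n^t(\rho,\delta)=\Lambda^*$.*

(b) *Suppose that $A$ maps the smallest candidate model containing $\theta$ onto $\mathbf R^k$. Then for every $\rho_0>0$ there is a finite $C$ such that* (11) *holds with $\varepsilon=0$.*

*In Setting 1, the lower bounds remain valid if the supremum in* (3) *is restricted to $\gamma\in M_{q^*}$, as it is in* [6].

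### 3.2. Consistent procedures

Let $k=1$. Let $\tau^2$ and $\tau_r^2$ be the limiting variances of $\sqrt nA\hat\theta$ and $\sqrt nA\tilde\theta(r)$.

**THEOREM 3.2.** *Suppose that $\mathbb P_{n,0}(\hat r=r)\to1$ for a model $r$ with $0<\tau_r<\tau$. Put $\lambda=(\tau^2/\tau_r^2-1)^{1/2}$. Then for every $t\in\mathbf R$ and every $\delta>0$,*

$$\sup_\rho\liminf_{n\to\infty}R_n^t(\rho,\delta)\ge1-2(1+1/\lambda)\delta. \tag{12}$$

*The coefficient of $\delta$ is best possible: as $\delta\downarrow0$,*

$$\sup_\rho\limsup_{n\to\infty}R_n^t(\rho,\delta)\le1-2(1+1/\lambda)\delta+O(\delta^{3/2}). \tag{13}$$

Guessing succeeds with probability about $2\delta$, so the data improve on guessing only by the factor $1+1/\lambda$. The larger the variance reduction promised by selection, the smaller this factor is. If selection halves the variance, no estimator is within $0.025$ of the conditional c.d.f. with asymptotic worst-case probability above $0.1$.

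## 4. Remarks on the scope of the results

**REMARK 4.1 (Corollary 2.2 fails without its hypothesis).** Take $P=3$, $Q_n=I_3$, $\sigma=1$, $\theta=0$ and $A=(I_2:0)$. For some $\omega\neq0$, select the full model with probability $\{1+\cos(\omega\sqrt n(\hat\theta_1-\hat\theta_2))\}/2$, and select $\{1,2\}$ otherwise. Both models are unbiased. Their selection probabilities are $\{1\pm e^{-\omega^2}\cos\omega(\gamma_1-\gamma_2)\}/2$, so neither is neutral. At $t=(x,x)'$,

$$G_{n,\gamma}(t|r)=\frac{\Phi(x)^2\pm e^{-\omega^2}|\Phi(x-i\omega)|^2\cos\omega(\gamma_1-\gamma_2)}{1\pm e^{-\omega^2}\cos\omega(\gamma_1-\gamma_2)},$$

where $\Phi$ is continued analytically. As $x\to\infty$, uniformly in $\omega\in[1,2]$,

$$1-\Phi(x-i\omega)=e^{\omega^2/2}\int_x^\infty e^{i\omega y}\phi(y)\,dy=(1-\Phi(x))\big(e^{\omega^2/2+i\omega x}+o(1)\big).$$

Hence

$$|\Phi(x-i\omega)|^2-\Phi(x)^2=2(1-\Phi(x))\big(1-e^{\omega^2/2}\cos\omega x+o(1)\big).$$

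For large $x$ this changes sign on $[1,2]$, and so vanishes at some $\omega$. With this $\omega$, both conditional c.d.f.s equal $\Phi(x)^2$ at $t$ for every $\gamma$. Thus $R_n^t=0$, although $\mathcal H\ne\emptyset$. The example also shows that the null set in Theorem 2.3(b) can be nonempty.

**REMARK 4.2 (The density condition in Theorem 2.3(b) cannot be dropped).** Take $P=k=1$, $A=1$ and $\theta=0$. Select the full model if $\sqrt n\hat\theta>1$, and the empty model otherwise. Then $\Lambda(\rho)=1$. For $t\le-\rho$, however, both conditional c.d.f.s vanish throughout $|\gamma|<\rho$, so $R_n^t(\rho,\delta)=0$. For the same reason, $\rho_0$ in Theorem 2.1 cannot be taken arbitrarily small.

## 5. Conclusion

The impossibility found in [6] does not depend on the form of the selection rule. Under the supremum norm, the conditional distribution can be estimated locally uniformly exactly when all active models are neutral. Otherwise, the minimax error probability for small thresholds is the worst-case probability of selecting a nonneutral model, and for common procedures this is one.

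At a fixed argument we have obtained the exact value under the conditions of Theorems 2.3(b), 2.3(c), 3.1 and 3.2. Outside these conditions we have only the lower bounds of Theorem 2.1, and Section 4 shows that formula (9) can fail. None of this rules out conditional tests or confidence sets that avoid estimating the distribution, such as those of [5].

## APPENDIX A: THE LARGE-SAMPLE LIMIT

Let $Z_n=\sqrt n(\hat\theta-\theta)$. Under $\mathbb P_{n,\gamma}$ it has density $\varphi_n(\cdot-\gamma)$, where $\varphi_n=\phi_{\sigma^2Q_n^{-1}}$. The densities $\varphi_n$ converge to $\varphi=\phi_\Sigma$ in $L^1$. By sufficiency, the conditional law given $Z_n$ of the data and of all randomization does not depend on $\gamma$.

Throughout, $\xi\sim N(0,\Sigma)$ and $Z=\gamma+\xi$. We use two standard facts about a bounded measurable function $s$. The function $\gamma\mapsto Es(\gamma+\xi)$ is real analytic, and it determines $s$ almost everywhere (completeness).

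For a subspace $N$, let $\Pi_N$ be the $Q$-orthogonal projection onto $N$. Then $\Pi_N\Sigma=\Sigma\Pi_N'=\Pi_N\Sigma\Pi_N'$, and $\Pi_N\xi$ is independent of $(I-\Pi_N)\xi$. Write $\Pi_r=\Pi_{M_r}$. The kernel of $\Pi_r$ is spanned by the vectors $Q^{-1}e_i$, $i\notin r$. Hence $r$ is unbiased if and only if $A\Pi_r=A$.

**LEMMA A.1.** *Every subsequence has a further subsequence along which the limits* (5) *exist. When they exist, the convergence is uniform on bounded sets, and there are measurable functions $s_r:\mathbf R^P\to[0,1]$ with $\pi_r(\gamma)=Es_r(Z)$. For active $r$ and all $\gamma,t$,*

$$G_{n,\gamma}(t|r)\to g_r(\gamma,t)=\frac{E\big[s_r(Z)\mathbf 1\{A(\Pi_rZ-\gamma)\le t\}\big]}{\pi_r(\gamma)}. \tag{14}$$

*If no row of $A$ vanishes on $M_r$, then $g_r$ is continuous, and the convergence in* (14) *is uniform in $t\in\mathbf R^k$ and in $\gamma$ in bounded sets.*

PROOF. Put $s_{n,r}(z)=\mathbb P(\hat r=r\mid Z_n=z)$. The $[0,1]$-valued functions form a weak\* sequentially compact subset of $L^\infty(\mathbf R^P)$. So along a further subsequence, $s_{n,r}\to s_r$ weak\* for all $r$. Consequently,

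$$\int s_{n,r}f_n\to\int s_rf\qquad\text{whenever }f_n\to f\text{ in }L^1. \tag{15}$$

Taking $f_n=\varphi_n(\cdot-\gamma_n)$ with $\gamma_n\to\gamma$ proves the claims about $\pi_r$ along this subsequence. If the limits (5) exist, completeness shows that the weak\* limit point is unique, so (15) holds along the whole sequence.

If $r$ is active, then $s_r$ is not almost everywhere zero, so $\pi_r>0$ everywhere. Also $\theta\in M_r$ by (4). The scaled estimation error under $\mathbb P_{n,\gamma}$ therefore equals $A(\Pi_{n,r}Z_n-\gamma)$, where $\Pi_{n,r}\to\Pi_r$ is the $Q_n$-orthogonal projection onto $M_r$. Apply (15) to

$$f_n(z)=\mathbf 1\{A(\Pi_{n,r}z-\gamma)\le t\}\,\varphi_n(z-\gamma).$$

A row of $A$ that vanishes on $M_r$ contributes a condition involving neither $n$ nor $z$. For every other row, the indicator converges off a hyperplane. So $f_n$ converges in $L^1$, which gives (14).

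If no row vanishes, the same argument works along any $\gamma_n\to\gamma$ and $t_n\to t\in[-\infty,\infty]^k$. It also works with $s_r,\Pi_r,\varphi$ in place of $s_{n,r},\Pi_{n,r},\varphi_n$. This gives continuity and, by compactness, uniform convergence. □

**LEMMA A.2.** *Let $r$ be active.*

(a) *If $\pi_r$ is invariant under translation by a subspace $N$, then $s_r(z)$ is almost everywhere a function of $(I-\Pi_N)z$.*

(b) *If $r$ is neutral, then $g_r(\gamma,\cdot)=\Phi_{A\Sigma A'}$ for every $\gamma$.*

(c) *If $r$ has a subspace $N$ as in* (I)*, then $g_r(\cdot,t)$ is real analytic for every $t$, and $g_r(0,\cdot)$ has a positive density.*

PROOF. (a) Let $\bar s(z)=Es_r((I-\Pi_N)z+\Pi_N\xi)$. Then $E\bar s(Z)=\pi_r((I-\Pi_N)\gamma)=\pi_r(\gamma)$ for all $\gamma$. By completeness, $\bar s=s_r$ almost everywhere.

(b) Let $N$ be the range of $\Sigma A'$. Then $A\Pi_N=A=A\Pi_r$, so $A(\Pi_rZ-\gamma)=A\xi=A\Pi_N\xi$. By (a), this vector is independent of $s_r(Z)$.

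(c) Since $N\subseteq M_r$,

$$A(\Pi_rZ-\gamma)=A\Pi_N\xi+A\Pi_r(I-\Pi_N)Z-A(I-\Pi_N)\gamma.$$

The first term has the nonsingular covariance matrix $V_N=A\Pi_N\Sigma A'$ and is independent of $(I-\Pi_N)Z$. By (a),

$$\pi_r(\gamma)g_r(\gamma,t)=\int s_r(z)\,\Phi_{V_N}\big(t+A(I-\Pi_N)\gamma-A\Pi_r(I-\Pi_N)z\big)\,\varphi(z-\gamma)\,dz.$$

Thus $g_r(\gamma,\cdot)$ is a mixture of nonsingular normal laws and has a positive density. The function $\Phi_{V_N}$ extends to an entire function with $|\Phi_{V_N}(x+iy)|\le\exp(y'V_N^{-1}y/2)$. So the integral converges locally uniformly for complex $\gamma$, and is entire in $\gamma$. □

## APPENDIX B: AUXILIARY LEMMATA ON NONCONSTANCY

Fix an active model $r$ and drop the subscript $r$. Put $\beta(\gamma)=A(I-\Pi)\gamma$.

**LEMMA B.1.** *On a Euclidean space, let $f\ge0$ be bounded and not almost everywhere zero, and let $\int e^{\|x\|}|h(x)|\,dx<\infty$. If $\int f(y+x)h(x)\,dx=0$ for all $y$, then $\int h=0$.*

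PROOF. Multiply by $e^{-\varepsilon\|y\|}$, where $0<\varepsilon<1$, and integrate over $y$. This gives $\iint f(z)e^{-\varepsilon\|z-x\|}h(x)\,dx\,dz=0$. Now use

$$\big|e^{-\varepsilon\|z-x\|}-e^{-\varepsilon\|z\|}\big|\le e^{-\varepsilon\|z\|}\big(e^{\varepsilon\|x\|}-1\big)$$

and divide by $\int f(z)e^{-\varepsilon\|z\|}dz\in(0,\infty)$. We obtain $|\int h|\le\int(e^{\varepsilon\|x\|}-1)|h(x)|\,dx$. Let $\varepsilon\downarrow0$. □

**LEMMA B.2.** *If $r$ is biased, then $g(\cdot,t)$ is nonconstant for every $t$.*

PROOF. Suppose that $g(\cdot,t)\equiv a$. Write $\xi_1=\Pi\xi$ and $\xi_2=\xi-\xi_1$. Fix $v\in\ker\Pi$ and put $f(y)=Es(y+v+\xi_2)$ for $y\in M_r$. Since $Ef(\xi_1)=\pi(v)>0$, the function $f$ is not almost everywhere zero on $M_r$. Formula (14) at $\gamma=y+v$ gives

$$E\big[f(y+\xi_1)\big(\mathbf 1\{A\xi_1\le t+Av\}-a\big)\big]=0\qquad(y\in M_r).$$

By Lemma B.1, or directly if $M_r=\{0\}$,

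$$a=\mathbb P(A\xi_1\le t+Av)\qquad\text{for every }v\in\ker\Pi. \tag{16}$$

Averaging (16) over $v=-\xi_2$ gives $a=\mathbb P(A\xi\le t)$, which is positive because $A$ has rank $k$. Since $r$ is biased, there is a $v\in\ker\Pi$ for which $Av$ has a negative coordinate. Applying (16) to large multiples of $v$ gives $a=0$, a contradiction. □

The next two proofs use the following representation. Suppose that $A\Pi$ has rank $k$, and put

$$V=A\Pi\Sigma A',\qquad D=\Pi\Sigma A'V^{-1},\qquad\zeta=A\Pi\xi\sim N(0,V).$$

Then $\Pi D=D$, and $\zeta$ is independent of $\xi-D\zeta$. Let $f_\gamma(x)=Es(\gamma+Dx+\xi-D\zeta)$ for $x\in\mathbf R^k$. For all $\mu\in\mathbf R^k$,

$$\pi(\gamma+D\mu)=Ef_\gamma(\mu+\zeta),\qquad g(\gamma+D\mu,t)=\frac{E\big[f_\gamma(\mu+\zeta)\mathbf 1\{\zeta\le t+\beta(\gamma)\}\big]}{\pi(\gamma+D\mu)}. \tag{17}$$

If $r$ is unbiased, then $\beta=0$ and $D=\Sigma A'V^{-1}$. In that case, neutrality means that $\pi(\gamma+D\mu)=\pi(\gamma)$ for all $\gamma$ and $\mu$.

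**LEMMA B.3.** *Let $k=1$. If $g(\cdot,t)$ is constant for one value of $t$, then $r$ is neutral.*

PROOF. By Lemma B.2, $r$ is unbiased. Rescale $A$ and $t$ so that $V=1$, and fix $\gamma$. Let $a$ be the constant value, and put $h(x)=(\mathbf 1\{x\le t\}-a)\phi(x)$. By (17), $\int f_\gamma(\mu+x)h(x)\,dx=0$ for all $\mu$. Lemma B.1 gives $a=\Phi(t)$.

Hence $h$ is the derivative of the positive integrable function

$$H(x)=\Phi(\min(x,t))-\Phi(t)\Phi(x).$$

It follows that $\int f_\gamma(x)H(x-\mu)\,dx$ does not depend on $\mu$. So for a suitable constant $b$, the bounded function $f_\gamma-b$ integrates to zero against every translate of $H$.

Wiener's theorem [14] states that the translates of an integrable function span a dense subspace of $L^1(\mathbf R)$ if its Fourier transform has no real zero. We verify this for $\hat H(\omega)=\int e^{i\omega x}H(x)\,dx$. Clearly $\hat H(0)>0$, and by conjugation it suffices to consider $\omega>0$. We have

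$$-i\omega\hat H(\omega)=\hat h(\omega)=e^{-\omega^2/2}\big(\Phi(t-i\omega)-\Phi(t)\big)=-ie^{-\omega^2/2}\phi(t)\int_0^\omega e^{y^2/2}e^{ity}\,dy.$$

For $t=0$ the last integral is positive. For $t\ne0$ we use a monotonicity argument in the manner of Pólya [10]. Integration by parts gives

$$it\int_0^\omega e^{y^2/2}e^{ity}\,dy=e^{\omega^2/2}e^{it\omega}-\Big(1+\int_0^\omega ye^{y^2/2}e^{ity}\,dy\Big).$$

The term in parentheses has modulus strictly less than $1+\int_0^\omega ye^{y^2/2}dy=e^{\omega^2/2}$. So the right-hand side is nonzero.

Therefore $f_\gamma=b$ almost everywhere, and $\pi(\gamma+D\mu)$ does not depend on $\mu$. As $\gamma$ was arbitrary, $r$ is neutral. □

**LEMMA B.4.** *Suppose that $r$ is not neutral and that $g(0,\cdot)$ has an almost everywhere positive density. Then, for almost every $t$, the function $g(\cdot,t)$ is constant on no open ball.*

PROOF. We first note a fact about densities: if two absolutely continuous c.d.f.s agree on a measurable set $B\subseteq\mathbf R^k$, their densities agree almost everywhere on $B$. Indeed, an absolutely continuous function of one variable has derivative zero almost everywhere on its zero set. Apply this to the difference of the c.d.f.s in the first coordinate, then to the resulting derivative in the second coordinate, and so on, using Fubini's theorem at each step.

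The density assumption implies that $A\Pi$ has rank $k$, so (17) applies. The density of $g(\gamma+D\mu,\cdot)$ at $t$ is

$$f_\gamma(\mu+t+\beta(\gamma))\,\phi_V(t+\beta(\gamma))\big/\pi(\gamma+D\mu). \tag{18}$$

The measures $s(z)\varphi(z-\gamma)\,dz$, $\gamma\in\mathbf R^P$, are mutually absolutely continuous, and so are their images under $A\Pi$. Hence $f_\gamma>0$ almost everywhere, for every $\gamma$.

Let $U$ be an open ball, and let $B$ be the closed set of those $t$ for which $g(\cdot,t)$ is constant on $U$. Since countably many balls form a base, it suffices to show that $B$ is null. Suppose it is not. Fix $\gamma\in U$ and put

$$a(t)=\log f_\gamma(t+\beta(\gamma)),\qquad L(\mu)=\log\pi(\gamma+D\mu)-\log\pi(\gamma).$$

By (18) and the fact noted above, for each sufficiently small $\mu$,

$$a(t+\mu)-a(t)=L(\mu)\qquad\text{for almost every }t\in B.$$

For small $\mu$, the set $B\cap(B-\mu)$ has positive measure. Evaluating at a suitable point of this set gives $L(\mu+\mu')=L(\mu)+L(\mu')$ for all small $\mu,\mu'$. So $L$ is linear near zero, and hence everywhere, by analyticity. Since $\pi\le1$, the function $L$ is bounded above. Thus $L=0$.

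We have shown that $\pi(\gamma+D\mu)=\pi(\gamma)$ for all $\mu$ and all $\gamma\in U$. By analyticity this holds for all $\gamma$. By completeness, each $f_\gamma$ is almost everywhere constant, so $g(\gamma,t)=\Phi_V(t+\beta(\gamma))$. For $t\in B$, this analytic function of $\gamma$ is constant on $U$, and hence everywhere. By Lemma B.2, $r$ is unbiased. The invariance of $\pi$ then makes $r$ neutral, a contradiction. □

**LEMMA B.5.** *The mean $m(\gamma)$ of the distribution $g(\gamma,\cdot)$ is real analytic in $\gamma$. If it is constant, then $r$ is neutral.*

PROOF. Since $E[s(Z)(Z-\gamma)]=\Sigma\nabla\pi(\gamma)$, we have

$$m(\gamma)=A\Pi\Sigma\,\nabla\log\pi(\gamma)-\beta(\gamma),$$

which is analytic. Suppose that $m\equiv m_0$. For $h\in\mathbf R^k$ put $v=\Pi\Sigma A'h$. As $\beta(v)=0$,

$$\frac{d}{dx}\log\pi(\gamma+xv)=h'(m_0+\beta(\gamma))\qquad\text{for all }x\in\mathbf R.$$

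Since $\log\pi\le0$, this constant slope is zero. This holds for all $h$ and $\gamma$, so $\beta=0$ and $r$ is unbiased. Then $v=\Sigma A'h$, and the vanishing of the slope is (6). □

## APPENDIX C: PROOFS FOR SECTION 2

Put

$$K(\rho)=\int\sup_{\|\gamma\|\le\rho}\varphi(z-\gamma)\,dz,\qquad\kappa_r(\rho)=\int s_r(z)\inf_{\|\gamma\|\le\rho}\varphi(z-\gamma)\,dz.$$

Then $K(\rho)<\infty$, and $\kappa_r(\rho)>0$ for active $r$.

**LEMMA C.1.** *Let $J$ be a set of active models, and let $\gamma_1,\dots,\gamma_\ell$ have norm less than $\rho$. Suppose that $|g_r(\gamma_i,t)-g_r(\gamma_j,t)|>2\delta$ for all $r\in J$ and $i\ne j$. Then, uniformly over all estimators,*

$$\sum_{j=1}^\ell\mathbb P_{n,\gamma_j}\big(\hat r\in J,\ |\hat G_n-G_{n,\gamma_j}(t|\hat r)|\le\delta\big)\le K(\rho)+o(1). \tag{19}$$

*Consequently,*

$$\liminf_{n\to\infty}R_n^t(\rho,\delta)\ge\min_j\sum_{r\in J}\pi_r(\gamma_j)-\frac{K(\rho)}{\ell}. \tag{20}$$

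*The same holds for $R_n^\infty$ if separation and error are measured in the supremum norm.*

PROOF. By (14), the separation holds for the $G_{n,\gamma_j}$ once $n$ is large. The $\ell$ events in (19) are then disjoint. Their conditional probabilities given $Z_n$ do not depend on $\gamma$ and sum to at most one. So the left-hand side of (19) is at most $\int\max_j\varphi_n(z-\gamma_j)\,dz\le K(\rho)+o(1)$. For (20), bound the supremum in (3) from below by the average over the $\gamma_j$. □

**LEMMA C.2.** *Let finitely many real functions $F_r$ be continuously differentiable near $\gamma_0$, with nonzero gradients at $\gamma_0$. Given a neighborhood of $\gamma_0$, there is an $a>0$ with the following property. For every $\delta>0$, the neighborhood contains at least $a/\delta$ points at which, for each $r$, the values of $F_r$ are pairwise more than $2\delta$ apart.*

PROOF. Choose a direction orthogonal to none of the gradients. On a short segment through $\gamma_0$ in this direction, all the directional derivatives are bounded away from zero. Take equally spaced points on this segment. □

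PROOF OF THEOREM 2.1. By Lemma B.2 or Lemma B.3, there are $\gamma_1,\gamma_2$ and $\eta>0$ with

$$|g_r(\gamma_1,t)-g_r(\gamma_2,t)|>\eta. \tag{21}$$

Take $\rho_0>\max(\|\gamma_1\|,\|\gamma_2\|)$.

(a) Let $\delta_0=\eta/2$. For large $n$, on the event $\hat r=r$, any estimator is more than $\delta_0$ away from at least one of the two targets. The two error probabilities therefore sum to at least $\int s_{n,r}(z)\min_j\varphi_n(z-\gamma_j)\,dz$. By (15), the limit of this integral is at least $\kappa_r(\rho_0)$. So we may take $\varepsilon_0=\kappa_r(\rho_0)/2$.

(b) Now $g_r(\cdot,t)$ is continuous. By (21), the segment from $\gamma_1$ to $\gamma_2$ contains $\ell=\lceil\eta/(2\delta)\rceil$ points whose values are pairwise more than $2\delta$ apart. Apply (19) with $J=\{r\}$. At one of these points, the joint probability of $\hat r=r$ and an error of at most $\delta$ is at most $2K(\rho_0)\delta/\eta+o(1)$. Since $\pi_r\ge\kappa_r(\rho_0)$ on the ball, (7) follows with

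$$C=\frac{2K(\rho_0)}{\eta\,\kappa_r(\rho_0)}.$$

For the unconditional version, note that the events $\{|\hat G_n-G_{n,\gamma}(t|r)|\le\delta\}$ at these $\ell$ points are themselves eventually disjoint. The proof of (19) applies to them directly.

(c) Fix $p>0$. The set $S=\{s:0\le s\le1,\ \int s\varphi\ge p\}$ is weak\* compact. For fixed $\gamma$, the ratio in (14) is a weak\* continuous function of $s\in S$. So for each triple $(\gamma_1,\gamma_2,\eta)$, condition (21) defines an open subset of $S$. The proof of Lemma B.2 applies to every $s\in S$, so these open sets cover $S$.

A finite subcover yields values of $\rho_0$ and $\eta$ that work for all $s\in S$. Finally, $\kappa_r(\rho_0)$ is a positive weak\* continuous function of $s$, and is therefore bounded away from zero on $S$. □

PROOF OF THEOREM 2.3. (a) If $r$ is active and neutral, then $A\Pi_r=A$, so no row of $A$ vanishes on $M_r$. By Lemmas A.1 and A.2(b), $G_{n,\gamma}(\cdot|r)\to\Phi_{A\Sigma A'}$ in the supremum norm, uniformly on the ball. The proposed estimator has a law that does not depend on $\gamma$, and it converges in probability to the same limit. Its error probability is therefore at most $\sum_{r\in\mathcal H}\pi_r(\gamma)+o(1)$, uniformly on the ball. This proves the upper bound for $R_n^\infty$, and hence for $R_n^t$.

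For the lower bound we may assume that $\mathcal H\neq\emptyset$. Fix $\varepsilon>0$ and an integer $\ell$. The set

$$U=\Big\{\gamma:\|\gamma\|<\rho,\ \sum_{r\in\mathcal H}\pi_r(\gamma)>\Lambda(\rho)-\varepsilon\Big\}$$

is open and nonempty. By Lemma B.5, every level set of every $m_r$, $r\in\mathcal H$, is closed and nowhere dense. So we can choose $\gamma_1,\dots,\gamma_\ell\in U$ one at a time such that $m_r(\gamma_i)\ne m_r(\gamma_j)$ for all $r\in\mathcal H$ and $i\ne j$.

For each $r\in\mathcal H$, the c.d.f.s $g_r(\gamma_j,\cdot)$ are then distinct. Hence Lemma C.1 applies with $J=\mathcal H$ for all sufficiently small $\delta$. It gives the lower bound $\Lambda(\rho)-\varepsilon-K(\rho)/\ell$. As $\varepsilon$ and $\ell$ were arbitrary, (8) follows.

(b) The density condition implies that $A\Pi_r$ has rank $k$, so $g_r$ is continuous. By Lemma B.4, for almost every $t$, all level sets of the functions $g_r(\cdot,t)$, $r\in\mathcal H$, are closed and nowhere dense. Repeat the argument of (a) with $g_r(\cdot,t)$ in place of $m_r$.

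(c) By Lemma A.2(c), the functions $g_r(\cdot,t)$ are analytic. If they are nonconstant, their level sets are closed and nowhere dense, and the same argument applies. For $k=1$ they are nonconstant at every $t$, by Lemma B.3. In general they are nonconstant at almost every $t$, by Lemmas A.2(c) and B.4.

(d) Here $\sum_{r\in\mathcal H}\pi_r\equiv1$. Finitely many nonconstant analytic functions have nonzero gradients at a common point of any ball. Lemma C.2 with $F_r=g_r(\cdot,t)$, followed by (20), therefore gives the first inequality in (10).

For the last inequality in (10), cover $[0,1]$ by $\lceil1/(2\delta)\rceil\le1/\delta$ closed intervals of length $2\delta$. Report the midpoint of one of them, chosen uniformly at random.

For the supremum norm, choose for each $r\in\mathcal H$ a nonconstant coordinate $i=i(r)$ of $m_r$. Choose $\gamma_0$ in the ball at which all these coordinates have nonzero gradient. With $A_i$ denoting the $i$th row of $A$, put

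$$F_r(\gamma)=\frac1{\pi_r(\gamma)}\int s_r(z)\,L\tanh\big(A_i(\Pi_rz-\gamma)/L\big)\,\varphi(z-\gamma)\,dz.$$

This function is smooth. By dominated convergence, its gradient at $\gamma_0$ tends to that of the $i$th coordinate of $m_r$ as $L\to\infty$. Fix $L$ so large that all these gradients are nonzero. Integration by parts against the $i$th marginal c.d.f. gives

$$|F_r(\gamma)-F_r(\gamma')|\le2L\sup_t|g_r(\gamma,t)-g_r(\gamma',t)|.$$

Now apply Lemma C.2 with $2L\delta$ in place of $\delta$, and then Lemma C.1. □

PROOF OF COROLLARY 2.2. If $\mathcal H=\emptyset$, apply Theorem 2.3(a). If $k=1$ and $\mathcal H\ne\emptyset$, apply Theorem 2.1(a). If no column of $AQ^{-1}$ is zero, every proper submodel is biased. Either one of them is active, and Theorem 2.1(a) applies, or the full model has $\pi_r\equiv1$ and is neutral. □

## APPENDIX D: PROOFS FOR SECTION 3

PROOF OF THEOREM 3.1. Consider Setting 1. Let $b_1,\dots,b_P$ be obtained from $e_1,\dots,e_P$ by Gram–Schmidt orthonormalization in the inner product defined by $\Sigma^{-1}$. Write $z=\sum_qW_q(z)b_q$. The variables $W_q(Z)$ are independent $N(W_q(\gamma),1)$, and $\Pi_pz=\sum_{q\le p}W_q(z)b_q$.

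The $q$th coordinate of $\Pi_qZ$ is a positive multiple of $W_q(Z)$, and the covariance of $A\Pi_qZ$ with $W_q(Z)$ is $Ab_q$. Hence $Ab_{q^*}\ne0$, and $Ab_q=0$ for $q>q^*$.

Let $p_*<q^*$ be the order of the smallest candidate model containing $\theta$. Under $\mathbb P_{n,\gamma}$, the statistics $T_q$, $q>p_*$, converge jointly in distribution to the $W_q(Z)$. If $p_*>\mathcal O$, then $|T_{p_*}|\to\infty$ in probability. So (4) and (5) hold, the active orders are $p_*,\dots,P$, and

$$s_p=\mathbf 1\{|W_p|\ge c_p\}\prod_{q>p}\mathbf 1\{|W_q|<c_q\}, \tag{22}$$

with the first factor omitted for $p=p_*$.

In Setting 2, reorder the coordinates so that $i=P$. By contiguity, (22) then holds with $p_*=P-1$, $q^*=P$ and $c_P=c$. The rest of the proof therefore covers both settings.

*Upper bound.* For $q>q^*$ we have $W_q(\Sigma A'h)=h'Ab_q=0$. Hence all orders $p>q^*$ are neutral. Furthermore,

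$$\sum_{p\le q^*}\pi_p(\gamma)=\prod_{q>q^*}\mathbb P(|W_q(Z)|<c_q)\le\Lambda^*, \tag{23}$$

with equality for $\gamma\in M_{q^*}$. Apply Theorem 2.3(a).

*Lower bound in* (a). Take $\gamma=-xb_{q^*}\in M_{q^*}$ with $x\in\mathbf R$. Put

$$a=\mathbb P(A\xi\le t)>0,\qquad\alpha(x)=\Phi(x+c)-\Phi(x-c),$$

$$\psi(w)=\mathbb P\Big(\sum_{q<q^*}W_q(\xi)Ab_q+wAb_{q^*}\le t\Big).$$

Then $\int\psi\phi=a$. By (14) and (22),

$$\pi_{q^*}(\gamma)=\Lambda^*(1-\alpha(x)),\qquad g_{q^*}(\gamma,t)-a=\frac1{1-\alpha(x)}\int_{x-c}^{x+c}(a-\psi(w))\phi(w)\,dw. \tag{24}$$

Since $Ab_{q^*}\ne0$, the function $\psi$ tends to zero at one end of the real line, at least. As $x$ approaches that end, the second expression in (24) is eventually positive and tends to zero. So there is a compact interval of values of $x$ on which this continuous expression is nonconstant and $\alpha(x)\le\varepsilon$.

Let $\eta>0$ be its oscillation on the interval, and let $\rho_0$ exceed the norm of all the corresponding $\gamma$. The interval contains $\lceil\eta/(2\delta)\rceil$ points whose values are pairwise more than $2\delta$ apart. Now (20) with $J=\{q^*\}$ gives (11), with $C=2K(\rho_0)/\eta$.

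*Part* (b). By (22), the subspace $N=M_{p_*}$ satisfies the requirement in (I) for every active order. So all the functions $g_p(\cdot,t)$ are analytic. For $p_*\le p<q^*$ they are nonconstant by Lemma B.2, because $A\Pi_pb_{q^*}=0\neq Ab_{q^*}$. For $p=q^*$, nonconstancy follows from (24).

For $p\le q^*$, the factors with $q>q^*$ in (22) cancel in (14). Hence $g_p(\gamma,t)$ depends on $\gamma$ only through $\Pi_{q^*}\gamma$, and its restriction to $M_{q^*}$ is also nonconstant. Apply Lemma C.2 within $M_{q^*}$, at a point of norm less than $\rho_0$ where all the gradients are nonzero. Then apply (20) with $J=\{p_*,\dots,q^*\}$, using the equality in (23). □

PROOF OF THEOREM 3.2. Here $s_r=1$ almost everywhere. Put $\nu=(\tau^2-\tau_r^2)^{1/2}$, which is the standard deviation of $\beta(Z)=A(I-\Pi_r)Z$. Define

$$x=\frac{t+\beta(\gamma)}\nu,\qquad y=\frac{t+\beta(Z)}\nu\sim N(x,1),\qquad b=1+\frac1\lambda.$$

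By (14), $g_r(\gamma,t)=\Phi(\lambda x)$.

Uniformly on bounded sets of $\gamma$, we have $\mathbb P_{n,\gamma}(\hat r=r)\to1$ and $G_{n,\gamma}(t|r)\to\Phi(\lambda x)$, and the law of $Z_n$ converges to that of $Z$ in total variation. By sufficiency, every estimator has the same law as a randomized function of $Z_n$. Up to an $o(1)$ term and an arbitrarily small change in $\delta$, the problem is therefore that of estimating $\Phi(\lambda x)$ from $Z$.

*Proof of* (12). Restrict $\gamma$ to the line spanned by $(I-\Pi_r)\Sigma A'$. This line is parametrized by $x$, and on it $y$ is sufficient. Give $x$ the prior $N(0,1/(\lambda+\lambda^2))$, with density $p$. Then

$$\frac{p(x)}{\lambda\phi(\lambda x)}=\sqrt b\,e^{-\lambda x^2/2}.$$

For any real $a$, the substitution $w=\Phi(\lambda x)$ gives

$$\int\mathbf 1\{|a-\Phi(\lambda x)|\le\delta\}\,p(x)\phi(y-x)\,dx\le2\delta\sqrt b\,\sup_xe^{-\lambda x^2/2}\phi(y-x)=2\delta\sqrt b\,\phi(y/\sqrt b).$$

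Integrating over $y$ shows that every estimator has Bayes success probability at most $2b\delta$. Its smallest success probability on $\|\gamma\|<\rho$ is therefore at most $2b\delta$ divided by the prior mass of that set. This mass tends to one as $\rho\to\infty$, which proves (12).

*Proof of* (13). Consider first $\Gamma=\Phi(y/b)$, and put $v=\lambda x$. The density of $\Gamma$ at the point $\Phi(v+d)$ is

$$b\,\frac{\phi(v+d+d/\lambda)}{\phi(v+d)}=b\exp\Big(-\frac{(v+d)d}\lambda-\frac{d^2}{2\lambda^2}\Big). \tag{25}$$

Let $\delta\le1/4$. Suppose that $\sqrt\delta\le\Phi(v)\le1-\sqrt\delta$ and $|\Phi(v+d)-\Phi(v)|\le\delta$. The standard bounds on Mills' ratio give

$$\phi(w)\ge\tfrac13(1+|w|)\min\{\Phi(w),1-\Phi(w)\},$$

and the minimum is at least $\sqrt\delta/2$ for $w$ between $v$ and $v+d$. Hence $\big|\int_v^{v+d}(1+|w|)\,dw\big|\le6\sqrt\delta$. It follows that $d$ and $(v+d)d$ are both $O(\sqrt\delta)$, uniformly in such $v$ and $d$. By (25), $\Gamma$ succeeds with probability at least $2b\delta(1-O(\sqrt\delta))$ for all such $v$.

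For the remaining $v$, choose $O(\delta^{-1/2})$ numbers such that every point of $[0,\sqrt\delta]\cup[1-\sqrt\delta,1]$ is within $\delta$ of one of them. For small $\delta$, report each of these numbers with probability $2b\delta$, and report $\Gamma$ with the remaining probability $1-O(\sqrt\delta)$. This estimator succeeds with probability at least $2b\delta-O(\delta^{3/2})$ for every $\gamma\in\mathbf R^P$, which proves (13). □
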